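\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\add}{{\rm add}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Tri}{\mathcal S}
\newcommand{\Ex}[2]{{\rm E}_{#1}^{F,\Phi}(#2)}
\newcommand{\Kb}[1]{\mathscr{K}^{\rm b}(#1\mbox{{\rm -proj}})}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}

\begin{document}

\begin{center}
{\Large\bf The $\Phi$-Yoneda algebra of a triangle,\\[3pt]
and a short proof of a theorem of Hu, Koenig and Xi}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
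\end{center}

\begin{abstract}
Hu, Koenig and Xi showed that a triangle whose first two morphisms are
cohomological approximations yields a derived equivalence between quotients
of two $\Phi$-Yoneda algebras. This note gives a short proof of their theorem
in full generality. The idea is to form the $\Phi$-Yoneda algebra of the
triangle itself. Forgetting vertices maps it onto both of the rings that have
to be compared, and the two kernels coincide. Besides Rickard's theorem, only
elementary properties of triangles are used.
\end{abstract}

\section{Introduction}

Many derived equivalences in representation theory come from mutation. A
summand $X$ of an object $X\oplus M$ is replaced by the cone $Y$ of an
approximation $X\to M_1$, and the two endomorphism rings are compared. The
approximation suggests a two-term tilting complex, so by Rickard's theorem
\cite{R} the comparison comes down to one question:

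\smallskip
{\em How can the endomorphisms of a two-term complex be matched with those of
its cone, when cones are not functorial?}
\smallskip

For exact sequences the cone is a cokernel, and the derived equivalence is due
to Hu and Xi \cite{HX1}. Hu, Koenig and Xi \cite{HKX} treated arbitrary
triangulated categories, and replaced endomorphism rings by the $\Phi$-Yoneda
algebras $\Ex{\T}{U}=\bigoplus_{i\in\Phi}\Hom_\T(U,F^iU)$, which go back to
\cite{HX2}. Their main result is the following; the terminology is recalled in
Section \ref{sect2}.

\begin{Theo}[{\cite[Theorem 1.1]{HKX}}]\label{main}
Let $\T$ be a triangulated category, $F:\T\to\T$ an invertible triangle
functor, $\Phi\subseteq\mathbb Z$ an admissible subset and $M$ an object of
$\T$. Consider a triangle
$$X\lraf{\alpha}M_1\lraf{\beta}Y\lraf{w}X[1]$$
with the following properties.

\smallskip
$(1)$ $\alpha$ is a left $(\add(M),F,\Phi)$-approximation and $\beta$ is a
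right $(\add(M),F,-\Phi)$-approximation.

$(2)$ $\Hom_\T(M,F^iX)$ and $\Hom_\T(F^{-i}Y,M)$ vanish for
$i\in\Phi\setminus\{0\}$.

\smallskip\noindent
Then the sets
\begin{align*}
I&=\{x\in\End_\T(X\oplus M)\mid x\text{ factors through }\add(M),\
      x(\alpha\oplus 1_M)=0\},\\
J&=\{z\in\End_\T(M\oplus Y)\mid z\text{ factors through }\add(M),\
      (1_M\oplus\beta)z=0\},
\end{align*}
placed in degree zero, are ideals of $\Ex{\T}{X\oplus M}$ and
$\Ex{\T}{M\oplus Y}$, respectively, and there is a derived equivalence between
$\Ex{\T}{X\oplus M}/I$ and $\Ex{\T}{M\oplus Y}/J$.
\end{Theo}

The proof in \cite{HKX} first studies $I$ and its action on modules, degree by
degree. It then assigns to each chain map a chosen endomorphism of the cone,
and checks in turn that this assignment is well defined, injective, surjective
and multiplicative. Chen \cite{C} extended the result to $n$-angles. In a
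related theorem, Dugas \cite{D} controls the choice by working in a Frobenius
model.

The simplest earlier approach known to us, and the closest to this note, is
that of Chen and Hu \cite{CH}; see also Pan \cite{P}. They recognise $I$ and
$J$ as ideals of factorizable coghosts and ghosts, and prove a more general
theorem for weakly $n$-angulated categories \cite[Theorem 1.2]{CH}. To reach
Theorem \ref{main} in this way, one equips the $\Phi$-orbit category with a
suspension and a weakly angulated structure, passes to its quotient categories
by those ideals, and again builds a ring homomorphism from chosen endomorphisms
of the cone.

Two changes make these three steps unnecessary.

\begin{enumerate}
\item
The functor $F$ acts on the category of triangles, so {\em a triangle has a
$\Phi$-Yoneda algebra of its own}. The maps we need out of this algebra just
forget vertices. They involve no choice and are ring homomorphisms by
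construction. All triangles stay in $\T$, and the orbit category is used only
as an additive category.
\item
We add $M$ to {\em both} ends of the triangle at once. The tilting complex then
has the ring $A=\Ex{\T}{X\oplus M}/I$ as one term, and a module already
annihilated by $I$ as the other. Its chain maps and homotopies are read off from
Yoneda's lemma, without any quotient category.
\end{enumerate}

The other ingredients are borrowed. Up to a contractible summand, the tilting
complex is that of \cite{HKX}. The description of $I$ and $J$ by annihilators
appears in \cite{HKX} and \cite{CH}. From \cite{CH} we also take the language of
$\Phi$-orbit categories, and the device of comparing two surjections with the
same kernel.

Section \ref{sect2} contains the definitions, and Section \ref{sect3} the proof
of Theorem \ref{main}. The Appendix explains why the same proof applies to more
general actions on $\T$.

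\section{Preliminaries}\label{sect2}

\subsection{Conventions}

As in \cite{HKX}, modules are left modules, $fg$ means ``first $f$, then $g$'',
and an invertible functor is one with a strict inverse. The category $\add(M)$
consists of the summands of finite sums of copies of $M$. Triangles are always
distinguished. The ground ring assumed in \cite{HKX} will play no role.

We shall use the following well-known property of triangles.

\begin{Lem}\label{tri}
Let $(x,y,z)$ be a morphism from a triangle with maps $a,b,c$ to a triangle with
maps $a',b',c'$. Then

$(1)$ $y$ factors through $a'$ if and only if $bz=0$;

$(2)$ $x$ factors through $a$ if and only if $z$ factors through $b'$.
\end{Lem}

\begin{proof}
By the long exact $\Hom$-sequences, both conditions in (1) say that the morphism
$yb'=bz$ is zero, and both conditions in (2) say that the morphism
$c\,(x[1])=zc'$ is zero.
\end{proof}

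\subsection{Derived equivalences}

For a ring $A$, let $\Kb{A}$ be the homotopy category of bounded complexes of
finitely generated projective $A$-modules. An object $\cpx T$ of it is a {\em
tilting complex} if $\Hom(\cpx T,\cpx T[n])=0$ for $n\neq0$, and $A$ lies in the
smallest triangulated subcategory that contains $\cpx T$ and is closed under
summands. Morphisms of complexes are taken in the homotopy category.

\begin{Theo}[{Rickard \cite[Theorem 6.4]{R}; see also \cite[9.2]{K}}]
\label{rickard}
If $\cpx T$ is a tilting complex over $A$, then $A$ and $\End(\cpx T)$ are
derived equivalent.
\end{Theo}

\subsection{$\Phi$-Yoneda algebras of objects and of triangles}\label{yoneda}

A subset $\Phi\subseteq\mathbb Z$ is {\em admissible} if $0\in\Phi$ and, whenever
$i,j,k$ and $i+j+k$ lie in $\Phi$, either both or neither of $i+j$ and $j+k$ lie
in $\Phi$. Let $\A$ be an additive category with an automorphism $F$. The {\em
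$\Phi$-orbit category} $\A^\Phi$ has the objects of $\A$, with morphisms and
composition given by
$$\A^\Phi(U,U')=\bigoplus_{i\in\Phi}\Hom_\A(U,F^iU'),\qquad
(fg)_k=\sum_{\substack{i,j\in\Phi\\ i+j=k}}f_i\,F^i(g_j)\quad(k\in\Phi).$$
By admissibility, a term $f_iF^i(g_j)F^{i+j}(h_k)$ occurs in $(fg)h$ exactly when
it occurs in $f(gh)$. So $\A^\Phi$ is an additive category, with $\A$ as its part
of degree zero. Composition with a morphism $u$ of $\A$ is computed degree by
degree:
\begin{equation}\label{deg}
(uf)_i=uf_i,\qquad (fu)_i=f_i\,F^i(u).
\end{equation}
The {\em $\Phi$-Yoneda algebra} of $U$ is the ring $\Ex{\A}{U}=\A^\Phi(U,U)$.

We apply this to $\T$, and also to the additive category $\Tri$ of triangles in
$\T$ and their morphisms. The triangle functor $F$, with its isomorphism
$\delta:F\circ[1]\to[1]\circ F$, sends a triangle $(a,b,c)$ to
$(Fa,Fb,(Fc)\delta)$ and a morphism $(x,y,z)$ to $(Fx,Fy,Fz)$. This is an
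automorphism of $\Tri$, since $F^{-1}$ is again a triangle functor. The three
functors $\Tri\to\T$ that pick out a vertex commute with $F$. Hence, for a
triangle $\Delta:V\to N\to W\to V[1]$, the algebra $\Ex{\Tri}{\Delta}$ is a {\em
subring} of $\Ex{\T}{V}\times\Ex{\T}{N}\times\Ex{\T}{W}$, namely
\begin{equation}\label{subring}
\Ex{\Tri}{\Delta}=\{(x,y,z)\mid (x_i,y_i,z_i)\text{ is a morphism }
\Delta\to F^i\Delta\text{ for all }i\in\Phi\}.
\end{equation}

\subsection{Cohomological approximations}\label{approx}

Let $M_1\in\add(M)$, and let $M'$ range over $\add(M)$ and $i$ over $\Phi$. A
morphism $\alpha:X\to M_1$ is a {\em left $(\add(M),F,\Phi)$-approximation} if
every $X\to F^iM'$ factors through $\alpha$. A morphism $\beta:M_1\to Y$ is a
{\em right $(\add(M),F,-\Phi)$-approximation} if every $F^{-i}M'\to Y$ factors
through $\beta$, or equivalently, if every $M'\to F^iY$ factors through
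$F^i\beta$. By \eqref{deg}, these conditions say that in $\T^\Phi$ every
$X\to M'$ factors through $\alpha$ and every $M'\to Y$ factors through $\beta$.

\section{The derived equivalence}\label{sect3}

We keep the assumptions of Theorem \ref{main} and write $\C=\T^\Phi$. Let
$$\Delta:\qquad V\lraf{a}N\lraf{b}W\lra V[1]$$
be the direct sum of the given triangle and the two triangles
$M\lraf{1}M\to0\to M[1]$ and $0\to M\lraf{1}M\to0$. Thus
$$V=X\oplus M,\qquad N=M_1\oplus M\oplus M,\qquad W=M\oplus Y.$$
Put $\Lambda=\C(V,V)$ and $\Gamma=\C(W,W)$, and let $P$ be the $\Lambda$-module
$\C(V,N)$. By assumption (1) and Subsection \ref{approx}, every morphism in $\C$
from $V$ to an object of $\add(M)$ factors through $a$, and every morphism from
such an object to $W$ factors through $b$. In particular,
\begin{equation}\label{app}
P=a\,\C(N,N),\qquad \C(N,W)=\C(N,N)\,b.
\end{equation}
Assumption (2) says that $\C(N,X)$ and $\C(Y,N)$ are concentrated in degree zero.

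\begin{Lem}\label{ideals}
We have
$$I=\{x\in a\,\C(N,V)\mid xa=0\},\qquad J=\{z\in\C(W,N)\,b\mid bz=0\}.$$
These are ideals of $\Lambda$ and $\Gamma$, respectively, and $IP=0$.
\end{Lem}

\begin{proof}
The inclusions $\subseteq$ follow from the approximation properties of $a$ and
$b$. Conversely, let $x=as$ with $xa=0$. The component $V\to M$ of $x$ is zero,
since it is a component of $xa$. The component $V\to X$ lies in $a\,\C(N,X)$, so
it has degree zero. Hence $x=as_0\in I$. Dually, if $z=sb$ and $bz=0$, then $z$
vanishes on $M$ and has degree zero on $Y$, so $z=s_0b\in J$.

By \eqref{app} we have $\Lambda a\subseteq a\,\C(N,N)$, so $a\,\C(N,V)$ is a
two-sided ideal. Also by \eqref{app}, $xa=0$ means $xP=0$. Thus $I$ is the
intersection of this ideal with the annihilator of $P$. Dually, $J$ is the
intersection of the ideal $\C(W,N)\,b$ with the annihilator of the right
$\Gamma$-module $\C(N,W)$.
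\end{proof}

Put $A=\Lambda/I$. Since $N\in\add(V)$, the module $P$ is finitely generated and
projective over $\Lambda$, and hence over $A$, because $IP=0$. By Yoneda's lemma,
right multiplication identifies $\C(N,U)$ with $\Hom_\Lambda(P,\C(V,U))$ for
every object $U$. So each endomorphism of $P$ is $p\mapsto py$ for a unique
$y\in\C(N,N)$. Each homomorphism $P\to A$ lifts to $\Lambda$, and so has the form
$$h_t:p\mapsto pt+I\qquad\text{with }t\in\C(N,V).$$
Consider the following complex, with $A$ in degree zero:
$$\cpx T:\qquad 0\lra A\lraf{d}P\lra0,\qquad d:x+I\mapsto xa.$$

\begin{Lem}\label{tilt}
The complex $\cpx T$ is tilting over $A$.
\end{Lem}

\begin{proof}
By \eqref{app}, a homomorphism $A\to P$ sends $1$ to some $ay$, and so factors
through $d$. Thus $\Hom(\cpx T,\cpx T[1])=0$. If $h_td=0$, then $ta=0$, so
$Pt\subseteq I$ by \eqref{app} and Lemma \ref{ideals}; that is, $h_t=0$. Thus
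$\Hom(\cpx T,\cpx T[-1])=0$. The remaining non-zero shifts vanish for degree
reasons.

The summand $0\to M$ of $a$ makes $\C(V,M)[-1]$ a summand of $\cpx T$. So the
subcategory generated by $\cpx T$ contains $P\in\add(\C(V,M))$. It then contains
$A$, by the triangle $P[-1]\to\cpx T\to A\to P$.
\end{proof}

\begin{Lem}\label{endo}
There is a ring isomorphism $\End(\cpx T)\simeq\Gamma/J$.
\end{Lem}

\begin{proof}
Let $E=\Ex{\Tri}{\Delta}$. For $(x,y,z)\in E$ we have $xa=ay$, so right
multiplication by $x$ on $A$ and by $y$ on $P$ is a chain map. Denote its
homotopy class by $[x,y]$. By \eqref{subring} there are ring homomorphisms
$$E\to\End(\cpx T),\quad (x,y,z)\mapsto[x,y],\qquad\qquad
  E\to\Gamma/J,\quad (x,y,z)\mapsto z+J.$$

Both are surjective. Indeed, any chain endomorphism of $\cpx T$ is given by a
pair $(x,y)$ with $xa=ay$, and by \eqref{app} any $z\in\Gamma$ belongs to a pair
$(y,z)$ with $yb=bz$. By \eqref{deg}, either kind of pair gives in each degree
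$i$ a commutative square between $\Delta$ and $F^i\Delta$. Complete each square
to a morphism of triangles, taking the zero morphism when both given components
are zero. This extends the pair to an element of $E$.

The two kernels coincide, since for $(x,y,z)\in E$ we have
\begin{align*}
[x,y]=0
&\iff y=ta\ \text{ and }\ x-at\in I\ \text{ for some }t\in\C(N,V)\\
&\iff y\in\C(N,V)\,a\ \text{ and }\ x\in a\,\C(N,V)\\
&\iff bz=0\ \text{ and }\ z\in\C(W,N)\,b\\
&\iff z\in J.
\end{align*}
The first line says that some $h_t$ is a null-homotopy. The second follows from
Lemma \ref{ideals}, because $y=ta$ already forces $(x-at)a=xa-ay=0$. The third is
Lemma \ref{tri}, applied to each $(x_i,y_i,z_i):\Delta\to F^i\Delta$. The last is
Lemma \ref{ideals} again.
\end{proof}

Theorem \ref{main} follows from Lemmas \ref{ideals}--\ref{endo} and Theorem
\ref{rickard}. \hfill$\square$

\medskip
We add two comments on the hypotheses.

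\smallskip
({\bf a}) Assumption (2) served only to show that the two sets displayed in Lemma
\ref{ideals} lie in degree zero. If these sets are taken as the definition of $I$
and $J$, as is done in effect in \cite{CH}, then the proof needs only assumption
(1).

\smallskip
({\bf b}) Suppose that $\T$ is the bounded derived category of an abelian
category containing $M$, and that the triangle comes from a short exact sequence
in that category. Then $\alpha\oplus1_M$ is a monomorphism and $1_M\oplus\beta$
is an epimorphism there, so $I$ and $J$ are zero. For $F=[1]$ this gives
\cite[Corollary 1.2]{HKX}.

\appendix
\section{More general actions}

Let $H$ be an abelian group, and define admissible subsets $\Phi\subseteq H$ as
before. Suppose we are given triangle functors $F^i:\T\to\T$ for $i\in H$, with
$F^0$ the identity, and isomorphisms of triangle functors
$\chi_{i,j}:F^iF^j\to F^{i+j}$. Assume that the $\chi_{i,j}$ are associative, and
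are identities when $i=0$ or $j=0$. Composition in $\T^\Phi$ is now defined by the
terms $f_i\,F^i(g_j)\,\chi_{i,j}$.

Theorem \ref{main} holds in this setting too. Since $\chi_{i,j}$ is a morphism of
triangle functors, its values at the vertices of a triangle $\Delta$ form a
morphism $F^iF^j\Delta\to F^{i+j}\Delta$. So the action lifts to $\Tri$, and
\eqref{subring} is again a subring. Formula \eqref{deg} is unchanged, and so is
the translation of the assumptions into $\T^\Phi$, because $F^{-i}$ is
quasi-inverse to $F^i$. Section \ref{sect3} uses nothing else about the action.

For $H=\mathbb Z$, this covers triangle auto-equivalences without a strict
inverse. For $H=\mathbb Z\times\mathbb Z$, it gives the version with two functors
$F$ and $G$ that is stated without proof in the appendix of \cite{HKX}, provided
that the isomorphism $FG\simeq GF$ there is one of triangle functors.

\end{document}
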